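\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}

\title{Small volume expansions by truncation of correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short variational derivation of the boundary
expansion, with remainder $\calO(\eps^{2d})$, for the equation
$\nabla\cdot D^\eps\nabla u^\eps=0$ in dimension $d\geq2$. The
coefficient is a smooth background perturbed by a bounded measurable
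inclusion of size $\eps$. Such an expansion is the main theorem of a
paper of Bal and Pinaud, and we recover their formula when the
background is constant near the inclusion. For general backgrounds, we
show that their formula is false in every dimension, and we prove a
corrected one under the same hypotheses and with the same remainder.
The correction changes the higher-order tensors and, in even
dimensions, allows for a term $\eps^{2d}\log\eps$. The only tools are
the Lax--Milgram lemma, interior regularity and Cauchy's inequalities.
\end{abstract}

\paragraph{keywords:} Conductivity equation, small inclusions,
polarization tensors, correctors, variable background.

\paragraph{AMS:} 35J25, 35C20, 35R30.

\section{Introduction}

A small inclusion in a conducting body is seen from the boundary
through its polarization tensors. The leading term of the voltage
perturbation, proportional to the volume $\eps^d$, was identified in
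\cite{FV,CMV} and is known in great generality \cite{CV,NV}. For
piecewise constant coefficients, layer potentials give all the
subsequent terms \cite{AK}; see also \cite{BS} for related
higher-order expansions by adjoint methods. Layer potentials also give
the far field of a bounded measurable inclusion in a constant
background \cite{ADKL}. The work closest to ours is that of Bal and
Pinaud \cite[theorems 2.2 and 2.6]{BP}. They allow both a variable
smooth background $D_0$ and an arbitrary bounded inclusion, and state
an expansion with remainder $\calO(\eps^{2d})$. We know of no other
derivation in that generality.

Their argument starts from a decomposition of the Green function and
uses the jump relations of double layer potentials on a Lipschitz
boundary. It proceeds through a hierarchy of integral equations, solved
with an exterior Dirichlet-to-Neumann map, and reaches discontinuous
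inclusions by mollification and compactness. Our objective is to
replace all of this by one elementary estimate: truncating a corrector
problem at distance $R$ from the rescaled inclusion changes the field
in the inclusion by $\calO(R^{-d})$. Summing this estimate over dyadic
radii constructs the correctors, gives their decay and bounds the
remainder. The regularity of the inclusion plays no role.

The statement of \cite{BP} cannot be proved exactly as printed. It is
correct when the derivatives of $D_0$ of orders $1,\dots,d$ vanish at
the location of the inclusion, and we prove it in that case. It fails
for $D_0=1+|\bx|^2$ in every dimension $d\geq2$. For a general $D_0$,
what we prove is therefore a corrected formula, with no loss in the
hypotheses or in the remainder. All references to \cite{BP} are to its
arXiv version. Its results on the Helmholtz equation are not considered
here.

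Several of the ideas below are borrowed. The reciprocity identity and
the energy estimate are standard in the subject \cite{CMV,CV,NV}, and
the truncation estimate is a duality argument of Aubin--Nitsche type.
Comparison with harmonic replacements and the construction of
correctors scale by scale are familiar in quantitative homogenization
\cite{FO,AKM}; Dirichlet problems around a single inclusion are used in
\cite{DG}. Analytic dependence on a complex conductivity is a classical
tool for composites \cite{GP}.

Section \ref{sec:diff} contains the truncation estimate (proposition
\ref{prop:trunc}), the expansion (theorem \ref{th:main}) and the
counterexample (proposition \ref{prop:ex}). The last two are proved in
section \ref{sec:proofs}.

\section{Small inclusions in the diffusion problem}
\label{sec:diff}

\subsection{Correctors and asymptotic expansion}

Let $\Omega\subset\Rm^d$, $d\geq2$, be a bounded Lipschitz domain and
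$B$ a bounded open set. We place the origin at the point of $\Omega$
where the inclusion is located, and set
\[
D^\eps(\bx)=D_0(\bx)+D_1(\bx/\eps),\qquad
D_0\in\calC^\infty(\overline\Omega),\quad D_1\in L^\infty(\Rm^d),\quad
D_1=0\ \text{outside }B.
\]
Both $D_0$ and $D^\eps$, for all small $\eps$, are assumed to be bounded
below by $C_0>0$. Letting $\eps\to0$ gives $D_0(0)+D_1\geq C_0$ a.e.
For $g\in L^2(\partial\Omega)$ with zero mean, $u^\eps\in H^1(\Omega)$
is defined by
\begin{equation}\label{eq:diff}
\nabla\cdot D^\eps\nabla u^\eps=0\ \text{ in }\Omega,\qquad
D^\eps\frac{\partial u^\eps}{\partial\bn}=g\ \text{ on }\partial\Omega,
\qquad\int_{\partial\Omega}u^\eps\,d\sigma=0 .
\end{equation}
We write $U$ for the solution when $D_1=0$, and $N$ for the Neumann
function of $D_0$, normalized to have zero mean on $\partial\Omega$. The
function $N$ enters only through Green's representation formula: for
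every multi-index $i$ and every $g$ as above,
\begin{equation}\label{eq:N}
\partial^iU(0)=\int_{\partial\Omega}\partial^i_\bx N(0,\by)\,g(\by)\,
d\sigma(\by).
\end{equation}
Constants depend only on $\Omega$, $B$, $D_0$, $C_0$ and
$\|D_1\|_{L^\infty}$. The ball of radius $R$ about the origin is $B_R$,
and we fix $R_0\geq1$ with $B\subset B_{R_0/2}$.

We work with correctors in bounded domains. Let $R\geq R_0$ and let
$G\supset B_R$ be a bounded Lipschitz domain. Let $\calH$ be either
$H^1_0(G)$ or the space of $H^1(G)$ functions with zero mean on
$\partial G$, normed by $\|\nabla v\|:=\|\nabla v\|_{L^2(G)}$. In both
cases $H^1_0(B_R)\subset\calH$. Let $\alpha:G\to\Cm$ be a background
coefficient such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
|\alpha|\leq C,\qquad \operatorname{Re}\alpha\geq C_0/2,\qquad
\operatorname{Re}\alpha+D_1\geq C_0/2,\\
\alpha(R\,\cdot)\text{ lies in a fixed bounded subset of }
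\calC^\infty(\overline{B_1}).
\end{gathered}
\end{equation}
Dot products of complex vectors carry no conjugation. For $p\in
H^1(B)$, the \emph{corrector} $\psi[p]\in\calH$ is defined by
\begin{equation}\label{eq:corr}
\int_G(\alpha+D_1)\nabla\psi[p]\cdot\nabla v
=-\int_BD_1\nabla p\cdot\nabla v\qquad\forall v\in\calH .
\end{equation}
By the Lax--Milgram lemma it exists, is unique, and satisfies
$\|\nabla\psi[p]\|\leq C\|\nabla p\|_{L^2(B)}$. Hence the form
\[
m(p,q):=\int_BD_1\nabla(p+\psi[p])\cdot\nabla q
\]
is bounded by $C\|\nabla p\|_{L^2(B)}\|\nabla q\|_{L^2(B)}$. It is
symmetric, because
$\int_BD_1\nabla\psi[p]\cdot\nabla q
=-\int_G(\alpha+D_1)\nabla\psi[p]\cdot\nabla\psi[q]$.

The one regularity fact that we need concerns the background alone. If
$\nabla\cdot\alpha\nabla w=0$ in $B_R$, then
\begin{equation}\label{eq:int}
|\nabla w|+R\,|\nabla^2w|\leq CR^{-d/2}\|\nabla w\|_{L^2(B_R)}
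\qquad\text{on }B_{R/2}.
\end{equation}
After scaling to $R=1$, this follows from the Sobolev embedding and the
interior $H^s$ estimates for the Laplacian \cite[theorem 8.10]{GT},
applied repeatedly to $\Delta w=-\alpha^{-1}\nabla\alpha\cdot\nabla w$.
We measure correctors in the seminorm
\[
|v|_*:=\sup_{r\geq R_0}r^{-d/2}\|\nabla v\|_{L^2(B_r\cap G)},
\]
which satisfies
$C^{-1}\|\nabla v\|_{L^2(B)}\leq|v|_*\leq\|\nabla v\|$.

\begin{proposition}\label{prop:trunc}
Let $\psi=\psi[p]$, and let $\psi'$ be the corrector of $p$ in
$H^1_0(B_R)$ for the same $\alpha$, extended by zero. Then
\[
|\psi-\psi'|_*\leq CR^{-d}\|\nabla p\|_{L^2(B)},
\]
with $C$ independent of $R$ and $G$.
\end{proposition}

\begin{proof}
We may assume $\|\nabla p\|_{L^2(B)}=1$, so that
$\bF:=D_1\nabla(p+\psi')$ is bounded in $L^2(B)$. For $v\in\calH$, let
$\hat v\in v+H^1_0(B_R)$ solve $\nabla\cdot\alpha\nabla\hat v=0$ in
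$B_R$. Then $\|\nabla\hat v\|\leq C\|\nabla v\|$. The linear form
\[
\ell(v):=\int_G(\alpha+D_1)\nabla(\psi-\psi')\cdot\nabla v
=-\int_B\bF\cdot\nabla v-\int_{B_R}\alpha\nabla\psi'\cdot\nabla v
\]
vanishes on $H^1_0(B_R)$, and the last integral vanishes at $\hat v$.
Thus $\ell(v)=\ell(\hat v)=-\int_B\bF\cdot\nabla\hat v$. Define
$w\in\calH$ by
\begin{equation}\label{eq:w}
\int_G\alpha\nabla w\cdot\nabla v=-\int_B\bF\cdot\nabla\hat v
\qquad\forall v\in\calH.
\end{equation}
Then $\int_G(\alpha+D_1)\nabla(w+\psi[w])\cdot\nabla v=\ell(v)$ by
\eqref{eq:corr}, so that
\begin{equation}\label{eq:split}
\psi-\psi'=w+\psi[w].
\end{equation}
We now use \eqref{eq:int} twice. Applied to $\hat v$, it bounds the
right side of \eqref{eq:w} by $CR^{-d/2}\|\nabla v\|$. That right side
vanishes on $H^1_0(B_R)$, so \eqref{eq:int} applies to $w$ as well.
Hence
\begin{equation}\label{eq:wbound}
\|\nabla w\|\leq CR^{-d/2},\qquad
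|\nabla w|+R\,|\nabla^2w|\leq CR^{-d}\ \text{ on }B_{R/2}.
\end{equation}
The first bound for $r>R/2$ and the second for $r\leq R/2$ give
$|w|_*\leq CR^{-d}$. Finally, $|\psi[w]|_*\leq C\|\nabla
w\|_{L^2(B)}\leq CR^{-d}$.
\end{proof}

Write the Taylor polynomial of degree $d$ of $D_0$ as
\[
P=a_0+a_1+\dots+a_d,\qquad
a_n(\bx)=\sum_{|i|=n}\frac{\partial^iD_0(0)}{i!}\,\bx^i,
\]
and let $\delta_n^0$ equal $1$ if $n=0$ and $0$ otherwise. Our main
result is the following.

\begin{theorem}\label{th:main}
For $1\leq|j|\leq d$ and $0\leq n<d$, the recursive system
\begin{equation}\label{eq:phi}
\left\{
\begin{aligned}
&\nabla\cdot(a_0+D_1)\nabla\phi_j^n
=-\delta_n^0\,\nabla\cdot(D_1\nabla\bx^j)
-\sum_{l=1}^n\nabla\cdot(a_l\nabla\phi_j^{n-l})\quad\text{in }\Rm^d,\\
&\nabla\phi_j^n(\bx)=\calO(|\bx|^{n-d})\quad\text{as }|\bx|\to\infty,
\end{aligned}\right.
\end{equation}
has weak solutions in $H^1_{\rm loc}(\Rm^d)\cap
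\calC^\infty(\Rm^d\setminus\overline B)$, unique up to additive
constants. One choice of the constant gives
$\phi_j^0=\calO(|\bx|^{1-d})$. Define the polarization tensors
\begin{equation}\label{eq:M}
M^{(n)}_{ij}=\int_BD_1\nabla(\delta_n^0\,\bx^j+\phi_j^n)\cdot
\nabla\bx^i\,d\bx,\qquad \bM=\big(M^{(0)}_{ij}\big)_{|i|=|j|=1}.
\end{equation}
There is a real $d\times d$ matrix $\Lambda$, depending only on $P$ and
equal to zero if $d$ is odd or $P$ is constant, such that for
$\by\in\partial\Omega$ and small $\eps$,
\begin{equation}\label{eq:exp}
\begin{aligned}
u^\eps(\by)=U(\by)
&-\sum_{|i|=1}^d\sum_{|j|=1}^d\sum_{n=0}^{d-1}
\frac{\eps^{d-2+|i|+|j|+n}}{i!\,j!}\,M^{(n)}_{ij}\,
\partial^jU(0)\,\partial^i_\bx N(0,\by)\\
&-\eps^{2d}|\log\eps|\;\bM\nabla_\bx N(0,\by)\cdot\Lambda\bM\nabla U(0)
+r^\eps(\by),
\end{aligned}
\end{equation}
where $\|r^\eps\|_{L^2(\partial\Omega)}\leq
C\eps^{2d}\|g\|_{L^2(\partial\Omega)}$.
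\end{theorem}

\begin{remark}
Smooth and discontinuous inclusions are covered together. When
$\partial B$ is Lipschitz, the transmission conditions across it are
part of the weak form of \eqref{eq:phi}.
\end{remark}

\subsection{Relation with the formula of Bal and Pinaud}

The tensor $M^{(0)}$ is the tensor $M$ of \cite{BP}. Up to terms of
size $\calO(\eps^{2d})$, the formula of \cite[theorems 2.2 and 2.6]{BP}
is \eqref{eq:exp} without the logarithm, and with $\phi_j^n$ replaced in
\eqref{eq:M}, for $n\geq1$, by
\[
\chi_j^n=\sum_{|k|+l=n}\frac{\partial^kD_0^{-1}(0)}{k!\,l!}\,\phi^l_{jk}.
\]
Here $\phi_{jk}^l=\calO(|\bx|^{1-d})$ solves
\begin{equation}\label{eq:BP}
\begin{aligned}
\nabla\cdot(a_0+D_1)\nabla\phi^l_{jk}
={}&-\delta_l^0\,\nabla\cdot(D_1\bx^k\nabla\bx^j)\\
&-a_0\sum_{|\beta|=1}^l
\frac{l!\,\partial^\beta D_0^{-1}(0)}{\beta!\,(l-|\beta|)!}\,
\nabla\cdot(D_1\bx^\beta\nabla\phi_{jk}^{l-|\beta|}).
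\end{aligned}
\end{equation}
Suppose that $P$ is constant, as happens when $D_0$ is constant near
the inclusion. Then $\nabla\chi_j^n=\nabla\phi_j^n=0$ for $n\geq1$ and
$\Lambda=0$, so theorem \ref{th:main} is exactly the statement of
\cite{BP}.

In general the two formulas differ. The functions $\chi_j^n$ are
harmonic outside $\overline B$, so they miss the effect of the varying
background on the field scattered by the inclusion. The discrepancy
comes from \cite[proposition 2.1]{BP}. Its proof takes
$D_0^{-2}(\bx)\Gamma(\bx-\by)\nabla D_0(\bx)$ to be a gradient in
$\bx$, where $\Gamma$ is the fundamental solution of the Laplacian. But
the curl of this field vanishes only where $\nabla D_0(\bx)$ is
parallel to $\bx-\by$. For the actual singularity of Green functions
with a variable coefficient, see \cite{KRY}. The next result shows that
the statement itself is affected.

\begin{proposition}\label{prop:ex}
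Let $\Omega=B=B_1$ and $D_0=1+|\bx|^2$, and let $g$ be a nonzero
multiple of $x_1$. In every dimension $d\geq2$, the formula of
\cite{BP} fails when $D_1$ is the indicator function of $B$, and also
for some $D_1\in\calC_c^\infty(B)$. Its error has exact order
$\eps^4|\log\eps|$ if $d=2$, and $\eps^{d+2}$ if $d\geq3$.
\end{proposition}

For $d=2$ the proof is a separation of variables, independent of theorem
\ref{th:main}. It shows that no expansion in powers of $\eps$ alone can
have remainder $\calO(\eps^4)$, so the logarithm in \eqref{eq:exp} is
needed.

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Derivation of the expansion}

\begin{proof}[Proof of theorem \ref{th:main}]
\emph{Step 1: reciprocity.} Let $\psi^\eps$ and $m^\eps$ be the
corrector and the form associated with $G=\Omega/\eps$,
$\alpha=D_0(\eps\,\cdot)$ and the zero-mean space $\calH$. Subtracting
the weak formulations for $u^\eps$ and $U$ and rescaling shows that
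$(u^\eps-U)(\eps\,\cdot)=\psi^\eps[U(\eps\,\cdot)]$. Let $V$ be the
background solution with a zero-mean Neumann datum $h$, and normalize
$g$ and $h$ in $L^2(\partial\Omega)$. Then
\begin{align*}
\int_{\partial\Omega}(u^\eps-U)h\,d\sigma
&=\int_\Omega D_0\nabla(u^\eps-U)\cdot\nabla V
=-\int_{\eps B}D_1(\bx/\eps)\nabla u^\eps\cdot\nabla V\\
&=-\eps^{d-2}\,m^\eps\big(U(\eps\,\cdot),V(\eps\,\cdot)\big).
\end{align*}
By interior regularity, the gradients of $U(\eps\,\cdot)$ and
$V(\eps\,\cdot)$ are $\calO(\eps)$ on $B$. They change by
$\calO(\eps^{d+1})$ when $U$ and $V$ are replaced by their Taylor
polynomials of degree $d$. Since $m^\eps$ is uniformly bounded,
\[
\int_{\partial\Omega}(u^\eps-U)h\,d\sigma
=-\sum_{|i|,|j|=1}^d\frac{\eps^{d-2+|i|+|j|}}{i!\,j!}\,
m^\eps(\bx^j,\bx^i)\,\partial^jU(0)\,\partial^iV(0)+\calO(\eps^{2d}),
\]
uniformly in $g$ and $h$. We express $\partial^iV(0)$ by \eqref{eq:N}
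and take the supremum over $h$. The expansion \eqref{eq:exp} is thereby
reduced to
\begin{equation}\label{eq:goal}
m^\eps(\bx^j,\bx^i)=\sum_{n<d}\eps^nM^{(n)}_{ij}
+\eps^d|\log\eps|\,\mu_i\cdot\Lambda\mu_j+\calO(\eps^d),
\end{equation}
where $\mu_j:=\int_BD_1\nabla(\bx^j+\phi_j^0)$. Indeed, the $\mu_j$
with $|j|=1$ are the columns of $\bM$, and the logarithmic terms with
$|i|+|j|>2$ go into the remainder.

When $D_0$ is constant near the origin, \eqref{eq:goal} amounts to
summing a geometric series. By proposition \ref{prop:trunc}, the
Dirichlet correctors of $\bx^j$ in $B_R$ and $B_{2R}$ differ by
$\calO(R^{-d})$, so they converge at that rate along dyadic radii. By
the same proposition, $\psi^\eps[\bx^j]$ is within $\calO(\eps^d)$ of
the one with $R\sim1/\eps$. The next step is this argument with a
parameter.

\medskip
\emph{Step 2: summation over dyadic radii.} For $t\in\Cm$, set
\[
\alpha_t(\bx)=P(t\bx)+(t/\eps)^{d+1}(D_0-P)(\eps\bx).
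\]
This is a polynomial in $t$, and $\alpha_\eps=D_0(\eps\,\cdot)$. With
$z=tR$ and $s=\eps R$, we have
\[
\alpha_t(R\bx)=P(z\bx)+z^{d+1}s^{-d-1}(D_0-P)(s\bx).
\]
By Taylor's formula, $s^{-d-1}(D_0-P)(s\,\cdot)$ is bounded in
$\calC^\infty(\overline{B_1})$ for small $s$. We can therefore fix
$\rho>0$ such that, whenever $\eps R\leq\rho$ and $|t|R\leq2\rho$, the
ball $B_R$ lies in $\Omega/\eps$ and both $\alpha_t$ and
$P(t\,\cdot)$ satisfy \eqref{eq:hyp} on it.

Let $R_k=2^kR_0$, and let $K$ be the largest integer with $\eps
R_K\leq\rho$. For $0\leq k\leq K$, let $\psi_k(t)$ be the corrector of
$\bx^j$ in $H^1_0(B_{R_k})$ for $\alpha_t$. It is holomorphic in
$|t|<2\rho/R_k$, since the operator in \eqref{eq:corr} is invertible
and polynomial in $t$. Put $\psi_{-1}=0$ and expand
\[
\psi_k(t)=\sum_{n\geq0}t^n\psi_k^n,\qquad
\zeta_k(t):=\psi_k(t)-\psi_{k-1}(t)=\sum_{n\geq0}t^n\zeta_k^n .
\]
Proposition \ref{prop:trunc}, or the energy bound if $k=0$, gives
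$|\zeta_k(t)|_*\leq CR_k^{-d}$. By Cauchy's inequalities,
\begin{equation}\label{eq:cauchy}
|\zeta_k^n|_*\leq C(2\rho)^{-n}R_k^{\,n-d},
\end{equation}
with $C$ independent of $n$, $k$ and $\eps$. For $n\leq d$, the
coefficient of $t^n$ in \eqref{eq:corr} says that the
$\psi_k^n\in H^1_0(B_{R_k})$ solve the differential equations of
\eqref{eq:phi} in $B_{R_k}$. These coefficients thus do not depend on
$\eps$, so for $n\leq d$ they are defined, and \eqref{eq:cauchy} holds,
for every $k\geq0$.

For $n<d$, the bound \eqref{eq:cauchy} is summable in $k$, and we
define $\phi_j^n\in H^1_{\rm loc}(\Rm^d)$ by
\[
\nabla\phi_j^n=\sum_{k\geq0}\nabla\zeta_k^n=\lim_{k\to\infty}\nabla\psi_k^n .
\]
As $R_K$ is comparable to $1/\eps$, \eqref{eq:cauchy} also gives
\[
\sum_{n<d}\sum_{k>K}\eps^n|\zeta_k^n|_*\leq C\eps^d,\qquad
\sum_{k\leq K}\sum_{n>d}\eps^n|\zeta_k^n|_*
\leq C\eps^{d+1}\sum_{k\leq K}R_k\leq C\eps^d .
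\]
Hence $\psi_K(\eps)=\sum_{k\leq K}\sum_n\eps^n\zeta_k^n$ equals
$\sum_{n<d}\eps^n\phi_j^n+\eps^d\psi_K^d$ up to $\calO(\eps^d)$ in
$|\cdot|_*$. Moreover, $|\psi^\eps[\bx^j]-\psi_K(\eps)|_*\leq C\eps^d$
by proposition \ref{prop:trunc}. We obtain
\begin{equation}\label{eq:almost}
m^\eps(\bx^j,\bx^i)=\sum_{n<d}\eps^nM^{(n)}_{ij}
+\eps^d\sum_{k=0}^K\int_BD_1\nabla\zeta_k^d\cdot\nabla\bx^i
+\calO(\eps^d).
\end{equation}

\medskip
\emph{Step 3: the correctors.} The equations in \eqref{eq:phi} pass to
the limit $k\to\infty$. Since $\zeta_k^n$ vanishes outside $B_{R_k}$,
we have for $r\geq R_0$
\[
r^{-d/2}\|\nabla\phi_j^n\|_{L^2(B_{4r}\setminus B_r)}
\leq C\sum_{R_k>r}R_k^{\,n-d}\leq Cr^{n-d}.
\]
Outside $\overline B$, the equation reads
$a_0\Delta\phi_j^n=-\sum_{l\geq1}\nabla\cdot(a_l\nabla\phi_j^{n-l})$.
Interior estimates and induction on $n$ show that $\phi_j^n$ is smooth
there, with
$\partial^\beta\nabla\phi_j^n=\calO(|\bx|^{n-d-|\beta|})$ for all
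$\beta$. Integrating $\nabla\phi_j^0=\calO(|\bx|^{-d})$ along rays and
great circles shows that $\phi_j^0$ is a constant plus
$\calO(|\bx|^{1-d})$.

For uniqueness it suffices, by induction on $n$, to consider $v$ with
$\nabla\cdot(a_0+D_1)\nabla v=0$ and $\nabla v\to0$ at infinity. Let
$\hat v\in v+H^1_0(B_R)$ be harmonic in $B_R$. Then $v-\hat v$ is the
corrector of $\hat v$ in $H^1_0(B_R)$ for $\alpha=a_0$. For fixed
$r\geq R_0$ and $R\to\infty$, the energy bound and \eqref{eq:int} give
\[
\|\nabla v\|_{L^2(B_r)}\leq C\|\nabla\hat v\|_{L^2(B_r)}
\leq C(r/R)^{d/2}\|\nabla v\|_{L^2(B_R)}\to0 ,
\]
so $v$ is constant.

If $P$ is constant, then $\zeta_k^d=0$ and the proof is complete. In
general, the sum over $k$ in \eqref{eq:almost} has bounded terms, and
it remains to find their limit.

\medskip
\emph{Step 4: the logarithm.} For $|z|<2\rho$ and $\mu\in\Cm^d$, define
$W\in H^1_0(B_1)$ and a matrix $H(z)$ by
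\[
\int_{B_1}P(z\bx)\nabla W\cdot\nabla v=-\mu\cdot\nabla\hat v(0)
\quad\forall v\in H^1_0(B_1),\qquad H(z)\mu:=\nabla W(0).
\]
Here $\hat v\in v+H^1_0(B_{1/2})$ solves $\nabla\cdot
P(z\bx)\nabla\hat v=0$ in $B_{1/2}$. The functions $\hat v$ and $W$
depend holomorphically on $z$ in $H^1$, and by \eqref{eq:int} so do
their gradients at $0$. Thus $H(z)=\sum_nz^nH_n$, with real matrices
$H_n$ that depend only on $P$. The function $-W(-\bx)$ solves the
problem with parameter $-z$, so $H$ is even. Consequently $H_d=0$ if
$d$ is odd, and also if $P$ is constant.

The coefficients $\zeta_k^d$ depend on $D_0$ only through $P$, so we may
compute them with $\alpha_t=P(t\,\cdot)$. Let $k\geq1$, $R=R_k$ and
$t=z/R$ with $|z|=\rho$. Let $\bF$ and $w$ be as in the proof of
proposition \ref{prop:trunc}, for $p=\bx^j$ and the pair of domains
$B_{R/2}\subset B_R$. By \eqref{eq:split} and the symmetry of the form
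$m$ of $B_R$,
\[
\int_BD_1\nabla\zeta_k(t)\cdot\nabla\bx^i=m(w,\bx^i)
=\int_B\bF'\cdot\nabla w,\qquad\bF':=D_1\nabla(\bx^i+\psi[\bx^i]).
\]
By \eqref{eq:cauchy}, both $\psi_k(t)$ and $\psi_{k-1}(t)$ differ from
$\phi_j^0$ in $|\cdot|_*$ by at most
$C|t|\sum_lR_l^{1-d}+CR^{-d}\leq C/R$. The same holds with $i$ in place
of $j$. Hence $\int_B\bF=\mu_j+\calO(R^{-1})$ and
$\int_B\bF'=\mu_i+\calO(R^{-1})$. The bounds on second derivatives in
\eqref{eq:wbound} and \eqref{eq:int} now give
\begin{align*}
\int_B\bF'\cdot\nabla w&=\mu_i\cdot\nabla w(0)+\calO(R^{-d-1}),\\
\int_B\bF\cdot\nabla\hat v&=\mu_j\cdot\nabla\hat v(0)
+\calO(R^{-d/2-1})\|\nabla v\| .
\end{align*}
Insert the second line into \eqref{eq:w}. By scaling, its main term
produces the solution $R^{1-d}W(\bx/R)$ with $\mu=\mu_j$. Its error
term vanishes on $H^1_0(B_{R/2})$, so it contributes $\calO(R^{-d-1})$
to $\nabla w(0)$, as in \eqref{eq:wbound}. Therefore
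\[
R^d\int_BD_1\nabla\zeta_k(z/R)\cdot\nabla\bx^i
=\mu_i\cdot H(z)\mu_j+\calO(R^{-1})\qquad\text{for }|z|=\rho .
\]
Cauchy's formula for the coefficient of $z^d$ yields
\[
\int_BD_1\nabla\zeta_k^d\cdot\nabla\bx^i
=\mu_i\cdot H_d\,\mu_j+\calO(2^{-k}).
\]
Since $K=|\log\eps|/\log2+\calO(1)$, equation \eqref{eq:almost} becomes
\eqref{eq:goal} with $\Lambda=H_d/\log2$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of proposition \ref{prop:ex}]
Write $r=|\bx|$. After scaling $g$, separation of variables gives
$U=f(r)\,x_1/r$, where $f$ is the regular solution of
\[
(r^{d-1}D_0f')'=(d-1)r^{d-3}D_0f,\qquad
f(r)=r-\frac{r^3}{d+2}+\calO(r^5).
\]
The equation shows that $f$ and $f'$ stay positive on $(0,1]$.

\medskip
\emph{The case $d=2$.} Let $D_1\geq0$ be radial and not identically
zero. Then $u^\eps=f_\eps(r)\cos\theta$, and for $\eps<r<1$,
\[
f_\eps=(c_1+c_2I)f,\qquad
I(r)=\int_r^1\frac{ds}{sD_0f^2}=\frac1{2r^2}+\frac12\log r+\calO(1),
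\]
because $sD_0f^2=s^3(1+s^2/2+\calO(s^4))$. The Neumann condition gives
$c_1=1+c_2/(2f(1)f'(1))$, so that
$u^\eps-U=c_2\cos\theta/(2f'(1))$ on $\partial\Omega$.

By Dirichlet's principle in $B_\eps$, the limit of
$rD_0f_\eps'/f_\eps$ as $r\downarrow\eps$ is
\[
\frac1\pi\min_{v\in x_1+H^1_0(B_1)}
\int_{B_1}(1+\eps^2|\bx|^2+D_1)|\nabla v|^2=1+\kappa+\calO(\eps^2),
\]
where $\kappa>0$ is independent of $\eps$. On the other hand,
\[
\frac{rD_0f_\eps'}{f_\eps}=\frac{rD_0f'}{f}-\frac{c_2}{(c_1+c_2I)f^2},
\qquad\frac{rD_0f'}{f}=1+\calO(r^2).
\]
Hence $-c_1/c_2=I(\eps)+\kappa^{-1}\eps^{-2}+\calO(1)$. With
$\gamma=\frac12+\frac1\kappa$, this reads
$-1/c_2=\gamma\eps^{-2}+\frac12\log\eps+\calO(1)$. We conclude that
\[
u^\eps-U=-\frac{\cos\theta}{2f'(1)}
\Big(\frac{\eps^2}{\gamma}+\frac{\eps^4|\log\eps|}{2\gamma^2}\Big)
+\calO(\eps^4)\qquad\text{on }\partial\Omega .
\]
The formula of \cite{BP} is a polynomial in $\eps$, so it misses the
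second term.

\medskip
\emph{The case $d\geq3$.} Since $\nabla D_0(0)=0$, we have
$\nabla\phi_j^1=\nabla\chi_j^1=0$ for all $j$. Also $\nabla
U(0)=e_1$, and $\partial_{x_1}N(0,\cdot)\neq0$ by \eqref{eq:N}. Drop the
index $j=e_1$ and write $\phi=\phi^0$. By theorem \ref{th:main}, the
error in the formula of \cite{BP} is
\[
\eps^{d+2}(A'-A)\,\partial_{x_1}N(0,\cdot)+o(\eps^{d+2}),
\]
where
\[
A=\int_BD_1\,\partial_1\phi^2_{e_1},\qquad
A'=\int_BD_1\,\partial_1\chi^2_{e_1}.
\]
It remains to show that $A\neq A'$. Equations \eqref{eq:phi} and
\eqref{eq:BP} give
\begin{align*}
\nabla\cdot(1+D_1)\nabla\phi^2_{e_1}&=-\nabla\cdot(|\bx|^2\nabla\phi),\\
\nabla\cdot(1+D_1)\nabla\chi^2_{e_1}
&=\nabla\cdot\big(D_1|\bx|^2\nabla(x_1+\phi)\big).
\end{align*}
Test these two equations with $\phi$, and the equation for $\phi$ with
$\phi^2_{e_1}$ and $\chi^2_{e_1}$. The boundary terms at infinity vanish
because $d\geq3$, and we find
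\[
A=\int_{\Rm^d}|\bx|^2|\nabla\phi|^2,\qquad
A'=-\int_BD_1|\bx|^2\,\nabla(x_1+\phi)\cdot\nabla\phi .
\]
When $D_1$ is the indicator function of $B$, we have
$\phi=-x_1\min(1,r^{-d})/(d+1)$, and therefore
\[
A=\frac{d\,|B|}{(d+1)^2}\Big(\frac1{d+2}+\frac{d-1}{d-2}\Big)
>\frac{d\,|B|}{(d+1)^2}\cdot\frac d{d+2}=A' .
\]
Finally, approximate the indicator function a.e.\ by functions in
$\calC_c^\infty(B)$ with values in $[0,1]$. By the energy estimate, the
corresponding $\nabla\phi$ converge in $L^2(\Rm^d)$. Then $A'$ converges
and $A$ is lower semicontinuous by Fatou's lemma, so $A>A'$ for some
smooth $D_1$ as well.
\end{proof}

\end{document}
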